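\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{problem}{Open Problem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wval}{weak-val}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\poly}{poly}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Tight Running Time Lower Bounds for Approximating Label Cover \\ (via a Union Bound, without Agreement Testing)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Manurangsi (SODA 2020): under the randomized Gap Exponential Time Hypothesis (Gap-ETH), \textsc{Label Cover} instances of size $N$ with $k$ left vertices admit no constant factor approximation in $T(k) \cdot N^{o(k)}$ time. The proof covers the stronger form of the theorem, for weak agreement value and every right degree $t \geq 2$, which underlies the tight lower bounds for \textsc{Max $k$-Coverage}, \textsc{$k$-Median} and related problems.

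The original proof rests on a $t$-wise agreement testing theorem. Ours needs no agreement theorem. We take the left vertices to be the parts of constantly many random partitions of the clauses. Soundness follows from a union bound over the labels of only a few partitions, played against the randomness of the others.

What we prove is an unconditional reduction from gap \textsc{3-SAT}, so it neither uses nor is affected by the recently announced refutations of ETH. The constant in the exponent of its size is polynomial in $t$, where the original analysis gives one that is exponential in $t$.
\end{abstract}

\section{Introduction}

A large part of the theory of hardness of approximation consists of reductions from \textsc{Label Cover}. The PCP theorem~\cite{AS98,ALMSS98} and parallel repetition~\cite{Raz98} make this problem NP-hard to approximate within every constant, and problems such as \textsc{Max $k$-Coverage} inherit their optimal hardness from it~\cite{Fei98}. We use the following formulation.

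\begin{defn}
A \textsc{Label Cover} instance $\cL$ is a bipartite graph $(U, V, E)$ with a finite alphabet $\Sigma_w$ at each vertex $w$ and a map $\pi_{(u,v)}: \Sigma_u \to \Sigma_v$ on each edge $(u, v) \in E \subseteq U \times V$. A \emph{labeling} $\sigma$ picks $\sigma_w \in \Sigma_w$ for every $w$, and it \emph{satisfies} $(u,v)$ when $\pi_{(u,v)}(\sigma_u) = \sigma_v$. We write $\val(\cL)$ for the largest fraction of edges that one labeling satisfies. For $\nu \in (0,1)$, the problem $\nu$\textsc{-Gap-Label-Cover} asks us to tell $\val(\cL) = 1$ from $\val(\cL) < \nu$.
\end{defn}

Let $N$ be the size of the instance and let $k = |U|$. Trying all labels for the left vertices solves the problem in $N^{O(k)}$ time. Cohen-Addad et al.~\cite{CGKLL19} noted that, under Gap-ETH (Hypothesis~\ref{hyp:gap-eth}), the exponent cannot be lowered to $o(k)$ for \emph{some} $\nu < 1$. Parallel repetition lowers $\nu$, but it raises $k$ to a power and so loses the tight exponent. Manurangsi~\cite{Man20} showed that one can have both a small $\nu$ and the tight exponent.

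The soundness proof in~\cite{Man20} extends the method of Dinur and Manurangsi~\cite{DM18}. It builds a graph that records two levels of consistency between labels, proves a transitivity property of this graph, extracts a large and nearly consistent subgraph, and decodes an assignment by majority. It also needs the underlying sets to form a ``strong intersection disperser'' inside every pairwise intersection, which is shown by an induction on monotone DNF formulae. It is natural to ask how much of this the lower bound requires.

\subsection{Our Contribution}

We give a new proof of the main theorem of~\cite{Man20} that uses none of these steps.

\begin{theorem}[{\cite[Theorem 1]{Man20}}] \label{thm:main}
Assume Gap-ETH. For every constant $\nu \in (0,1)$ and every function $T$, the problem $\nu$\textsc{-Gap-Label-Cover} has no algorithm with running time $T(k) \cdot N^{o(k)}$.
\end{theorem}

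We also prove the stronger form of this theorem (Theorem~\ref{thm:weak}). Our reduction differs from the original in one respect: independent random subsets of clauses are replaced by the parts of independent random \emph{partitions} of the clauses. The soundness analysis is then an averaging argument followed by two union bounds. Its only probability estimate is $1 - x \leq e^{-x}$, and it relies on no outside lemma. We bypass the agreement testing theorem of~\cite{Man20} and do not reprove it.

\paragraph{Parameters.}
Both reductions turn a formula with $m$ clauses into an instance of size $2^{O(Lm/k)}$ for a constant $L$. For \textsc{3-SAT} gap $\varepsilon$, right degree $t$ and weak agreement soundness $\delta$, we get $L = O(t^5/(\varepsilon\delta)^2)$. The constant chosen in~\cite{Man20} is about $(100\Delta t/(\varepsilon\delta))^{100t}$, where $\Delta$ bounds the number of occurrences of a variable. We need no bound on occurrences.

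\paragraph{Other Problems.}
Theorem~\ref{thm:weak} is exactly the statement from which~\cite[Section 9]{Man20} derives, by known reductions, the $T(k) \cdot N^{o(k)}$ lower bounds for approximating \textsc{Max $k$-Coverage}, \textsc{$k$-Median}, \textsc{$k$-Mean}, \textsc{$k$-Unique Set Cover} and several problems on codes and lattices. Those derivations apply unchanged, and we do not repeat them.

\paragraph{The Status of Gap-ETH.}
Two preprints of October 2026 announce $2^{o(n)}$-time algorithms for \textsc{3-SAT}; see~\cite{Ope26} and the account in~\cite{MIT26}. Such an algorithm refutes Gap-ETH and makes Theorem~\ref{thm:main} vacuously true. We make no use of this. The substance of the theorem is a reduction, which we prove unconditionally (Theorem~\ref{thm:reduction}). The reduction allows $k$ to grow polynomially with $m$, so it also gives a lower bound under a weaker hypothesis that those algorithms leave intact (Corollary~\ref{cor:sh}).

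\subsection{Other Related Works}

Under ETH, Bafna, Karthik and Minzer~\cite{BKM25} rule out every constant factor approximation for \textsc{2-CSP} on $k$ variables in time $N^{k/\log^{C} k}$, where $C$ depends on the factor. Their assumption has no gap, but the exponent is not tight. Gupta, Lin and Zheng~\cite{GLZ26} give a simple proof, also from ETH, of a tight $N^{\Omega(k)}$ bound for approximating \textsc{$k$-Nearest Codeword} within some constant. They too use random partitions, there to split a sparse solution evenly, and they do not treat \textsc{Label Cover} or arbitrarily large gaps. We know of no earlier reduction that yields Theorem~\ref{thm:main} other than the one in~\cite{Man20}. The sources of the ideas in our analysis are listed at the end of Section~\ref{sec:overview}.

\subsection{Organization}

Section~\ref{sec:overview} defines the reduction and outlines the analysis. Section~\ref{sec:prelim} contains a lemma on random partitions and the statement of Gap-ETH. Soundness is proved in Sections~\ref{sec:soundness-i} and~\ref{sec:soundness-ii}, and the lower bounds are deduced in Section~\ref{sec:lb}. Section~\ref{sec:open} lists two questions.

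\section{Proof Overview} \label{sec:overview}

Let $\Phi$ be a 3-CNF formula with a set $\cC$ of $m$ clauses, in which every variable occurs. We write $\var(C)$ for the set of variables of a clause $C$, and $\val(\Phi)$ for the largest fraction of clauses that one assignment satisfies.

As in~\cite{Man20}, we measure soundness by weak agreement, a notion that goes back to~\cite{Fei98,Mos15}. A \emph{left labeling} $\sigma$ picks $\sigma_u \in \Sigma_u$ for each $u \in U$. It \emph{weakly agrees} on $v \in V$ if $\pi_{(u,v)}(\sigma_u) = \pi_{(u',v)}(\sigma_{u'})$ for some neighbors $u \neq u'$ of $v$. Let $\wval(\sigma)$ be the fraction of such $v$, and let $\wval(\cL)$ be its maximum over left labelings.

\begin{theorem}[{\cite[Theorem 9]{Man20}}] \label{thm:weak}
Assume Gap-ETH, and fix an integer $t \geq 2$, a constant $\delta > 0$ and a function $T$. No algorithm with running time $T(k) \cdot N^{o(k)}$ can tell $\val(\cL) = 1$ from $\wval(\cL) < \delta$, even on bi-regular instances $\cL$ with right degree $t$.
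\end{theorem}

\subsection{The Reduction}

Fix $\varepsilon, \delta \in (0,1)$ and an integer $t \geq 2$. Throughout the paper we set
\begin{equation} \label{eq:params}
\beta = \frac{\delta}{t^2}, \qquad a = \left\lceil \frac{8}{\varepsilon\beta} \right\rceil, \qquad b = a^2, \qquad L = a + (t-1)b.
\end{equation}
Thus $a \geq 32$ and $1000 < L \leq ta^2 \leq 81t^5/(\varepsilon\delta)^2$.

\begin{defn} \label{def:reduction}
Given $\Phi$, a positive integer $q$ and functions $h_1, \dots, h_L: \cC \to [q]$, define $\cL$ as follows.
\begin{itemize}
\item The left vertices are $U = [L] \times [q]$. We call $\{\ell\} \times [q]$ the $\ell$-th \emph{layer}. For $u = (\ell, c)$, put $T_u = h_\ell^{-1}(c)$ and $S_u = \bigcup_{C \in T_u} \var(C)$. The sets $T_u$ of one layer partition $\cC$.
\item $\Sigma_u$ consists of the assignments $S_u \to \{0,1\}$ that satisfy every clause of $T_u$.
\item A right vertex $v$ is a set of $t$ left vertices from distinct layers. Its neighbors are its elements.
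\item $\Sigma_v$ consists of all assignments to $\bigcap_{u \in v} S_u$, and $\pi_{(u,v)}$ is restriction to this set.
\end{itemize}
If some $\Sigma_u$ is empty, then $\Phi$ is unsatisfiable, and we set $\val(\cL) = \wval(\cL) = 0$.
\end{defn}

\begin{theorem} \label{thm:reduction}
Let $k = Lq$ and $m \geq k^t$, and let $h_1, \dots, h_L$ be independent uniformly random functions. Then $\cL$ has the following properties.
\begin{itemize}
\item (Structure) It is bi-regular with right degree $t$, and $|U| = k$ and $|V| \leq k^t$.
\item (Completeness) If $\val(\Phi) = 1$, then $\val(\cL) = 1$.
\item (Soundness) If $\val(\Phi) < 1 - \varepsilon$, then $\wval(\cL) < \delta$ with probability at least $1 - e^{-m}$.
\item (Size) With probability at least $0.99$, we have $|S_u| \leq 6Lm/k$ for all $u \in U$. In that case $\cL$ can be written down in time $2^{6Lm/k} \cdot \poly(m)$.
\end{itemize}
\end{theorem}

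\subsection{Proving Soundness by a Union Bound}

Only soundness takes work. There may be $2^{\Theta(Lm)}$ left labelings, and we cannot afford a union bound over all of them. We will show that it is enough to enumerate the labels in $a$ of the layers, which we call the \emph{core}.

Take $t = 2$, and suppose that a $\delta$ fraction of the pairs of labels agree. For a suitable choice of the core, many vertices $p$ outside it agree with a large set $A_p$ of core vertices. The sets $T_u$ with $u \in A_p$ cover almost all clauses. Paste their labels into one assignment, resolving conflicts by any fixed rule. Since $\val(\Phi) < 1 - \varepsilon$, this assignment violates a set $B_p$ of at least $\varepsilon m/2$ covered clauses. But the label of $p$ satisfies $T_p$ and agrees with every pasted label, so $T_p$ must miss $B_p$ entirely.

The key point is that $B_p$ is determined by the core, its labels and the set of indices $A_p$. Once these are fixed, the other $b$ layers are still random. The probability that each $T_p$ misses its $B_p$ is $e^{-\Omega(\varepsilon\delta bm)}$, while there are only $2^{O(am)}$ ways to fix the data. Taking $b$ much larger than $a$ finishes the proof.

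For general $t$, we group the layers outside the core into blocks of $t - 1$. The common refinement of a block is again a uniformly random partition, now with $q^{t-1}$ parts. The same argument applies to its parts.

\paragraph{Remark on Earlier Ideas.}
Apart from the layers, Definition~\ref{def:reduction} is the construction of~\cite{Man20}, which builds on~\cite{DM18} and is related to birthday repetition~\cite{AIM14}. Studying all local functions that agree with one fixed local function is common in agreement testing (e.g.,~\cite{IKW12}). Pasting labels along a disperser is how Chalermsook et al.~\cite{CCKLMNT17} amplify gaps under Gap-ETH. Enumerating assignments to a small core, in order to shrink a union bound, comes from work on dense CSPs~\cite{AKK99,GGR98,BHHS11}. What is new here is the combination, which uses the randomness of the clause sets directly against the labeling and so makes an agreement theorem unnecessary.

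\section{Preliminaries} \label{sec:prelim}

\subsection{Random Partitions}

The following lemma is the only probabilistic fact used for soundness.

\begin{lemma} \label{lem:miss}
Let $Z$ be a nonempty finite set, and fix a set $B_{j,z} \subseteq \cC$ for each $(j, z) \in [r] \times Z$. If $H_1, \dots, H_r: \cC \to Z$ are independent uniformly random functions, then
\[
\Pr\left[ H_j^{-1}(z) \cap B_{j,z} = \emptyset \text{ for all } j, z \right] \leq \exp\Big( -\frac{1}{|Z|} \sum_{j,z} |B_{j,z}| \Big).
\]
\end{lemma}

\begin{proof}
The event forbids exactly $d_{j,C} = |\{z : C \in B_{j,z}\}|$ values for $H_j(C)$. Its probability is therefore $\prod_{j,C} (1 - d_{j,C}/|Z|) \leq \exp(-\sum_{j,C} d_{j,C}/|Z|)$, and $\sum_{j,C} d_{j,C} = \sum_{j,z} |B_{j,z}|$.
\end{proof}

\subsection{The Gap Exponential Time Hypothesis}

\begin{hypothesis}[Randomized Gap-ETH~\cite{Din16,MR17}] \label{hyp:gap-eth}
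For some $\varepsilon \in (0,1)$ and $\kappa > 0$, no randomized $O(2^{\kappa m})$-time algorithm tells $\val(\Phi) = 1$ from $\val(\Phi) < 1 - \varepsilon$, with error at most $1/3$, on 3-CNF formulae $\Phi$ with $m$ clauses.
\end{hypothesis}

The version in~\cite{Man20} asserts this hardness even when each variable occurs a bounded number of times, so it implies the one above.

\section{Soundness Analysis I: From a Labeling to a Certificate} \label{sec:soundness-i}

In this section $h_1, \dots, h_L$ are arbitrary. We show that a labeling with large weak agreement gives a ``certificate'' that mentions only the labels of a core.

\begin{defn}[Splits and Probes]
A \emph{split} is an ordering of the $L$ layers. Its \emph{core} $K \subseteq U$ consists of the $aq$ vertices in the first $a$ layers. The other layers are cut into $b$ consecutive \emph{blocks} of $t - 1$ layers each. A \emph{probe} is a tuple $p = (p_1, \dots, p_{t-1})$ that lists, in order, one vertex from each layer of a single block. We write $P$ for the set of all $bq^{t-1}$ probes, and put $T_p = T_{p_1} \cap \dots \cap T_{p_{t-1}}$.
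\end{defn}

Given labels $\tau \in \prod_{u \in K} \Sigma_u$ for the core and a set $A \subseteq K$, define an assignment $\psi_{\tau,A}$ to the variables of $\Phi$ as follows. Let $\psi_{\tau,A}(x) = \tau_u(x)$ for the lexicographically first $u \in A$ with $x \in S_u$, and let $\psi_{\tau,A}(x) = 0$ if there is no such $u$. Put
\[
B(\tau, A) = \Big\{ C \in \bigcup_{u \in A} T_u \;:\; \psi_{\tau,A} \text{ violates } C \Big\}.
\]

\begin{defn}[Certificate]
A \emph{certificate} consists of a split, labels $\tau$ for its core $K$, and a set $A_p \subseteq K$ for each probe $p \in P$, such that
\begin{itemize}
\item[\textup{(C1)}] $T_p \cap B(\tau, A_p) = \emptyset$ for every $p \in P$, and
\item[\textup{(C2)}] $\sum_{p \in P} |B(\tau, A_p)| \geq 4am \cdot q^{t-1}$.
\end{itemize}
\end{defn}

We say that the sets $T_u$ form a \emph{disperser} if $\left|\bigcup_{u \in A} T_u\right| \geq (1 - \varepsilon/2)m$ for every $A \subseteq U$ with $|A| \geq \beta aq$.

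\begin{lemma} \label{lem:certificate}
If $\val(\Phi) < 1 - \varepsilon$, the sets $T_u$ form a disperser, and $\wval(\cL) \geq \delta$, then a certificate exists.
\end{lemma}

\begin{proof}
Let $\sigma$ be a left labeling with $\wval(\sigma) \geq \delta$. Consider the ordered tuples $(u_1, \dots, u_t)$ of left vertices from distinct layers. Call such a tuple \emph{good} if $\sigma_{u_1}$ and $\sigma_{u_2}$ coincide on $S_{u_1} \cap \dots \cap S_{u_t}$. A uniformly random tuple is a uniformly random right vertex listed in random order. It is therefore good with probability at least $\delta/\binom{t}{2} \geq 2\beta$.

We can also draw a uniformly random tuple by choosing a random split, then a random pair $(u, p) \in K \times P$, and taking $(u, p_1, \dots, p_{t-1})$. So for some split, at least a $2\beta$ fraction of the pairs $(u,p)$ give good tuples. Fix this split, let $\tau$ be the restriction of $\sigma$ to $K$, and let
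\[
A_p = \{ u \in K : (u, p_1, \dots, p_{t-1}) \text{ is good} \}.
\]

To check (C1), let $C$ be a clause in both $T_p$ and $\bigcup_{u \in A_p} T_u$, and let $x \in \var(C)$. By the second membership, $\psi_{\tau,A_p}(x) = \sigma_u(x)$ for some $u \in A_p$ with $x \in S_u$. By the first, $x \in S_{p_1} \cap \dots \cap S_{p_{t-1}}$. Since $(u, p_1, \dots, p_{t-1})$ is good, $\sigma_u(x) = \sigma_{p_1}(x)$. Thus $\psi_{\tau,A_p}$ coincides with $\sigma_{p_1}$ on $\var(C)$. The label $\sigma_{p_1}$ satisfies $C$ because $C \in T_{p_1}$. Hence $C \notin B(\tau, A_p)$.

To check (C2), note that $|A_p|/|K|$ is at least $2\beta$ on average. So at least a $\beta$ fraction of the probes have $|A_p| \geq \beta |K| = \beta aq$. For each of them, at most $\varepsilon m/2$ clauses lie outside $\bigcup_{u \in A_p} T_u$, while $\psi_{\tau,A_p}$ violates more than $\varepsilon m$ clauses. Hence $|B(\tau, A_p)| \geq \varepsilon m/2$. Using $b = a^2$ and $\varepsilon\beta a \geq 8$, we get
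\[
\sum_{p \in P} |B(\tau, A_p)| \geq \beta b q^{t-1} \cdot \frac{\varepsilon m}{2} \geq 4am \cdot q^{t-1}. \qedhere
\]
\end{proof}

\section{Soundness Analysis II: Random Partitions} \label{sec:soundness-ii}

From now on $h_1, \dots, h_L$ are independent and uniformly random, $k = Lq$, and $m \geq k^t$. We apply Lemma~\ref{lem:miss} twice. The first application is the standard fact that random sets form a disperser.

\begin{lemma} \label{lem:disperser}
The sets $T_u$ form a disperser with probability at least $1 - e^{-2m}$.
\end{lemma}

\begin{proof}
If they do not, there are $A \subseteq U$ and $B \subseteq \cC$ with $|A| \geq \beta aq$ and $|B| \geq \varepsilon m/2$ such that $T_u \cap B = \emptyset$ for all $u \in A$. Fix $A$ and $B$, and apply Lemma~\ref{lem:miss} to $h_1, \dots, h_L$, with $B_u = B$ for $u \in A$ and $B_u = \emptyset$ otherwise. The event has probability at most $e^{-|A||B|/q} \leq e^{-4m}$. There are at most $2^{k+m} \leq e^{2m}$ pairs $(A, B)$.
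\end{proof}

\begin{lemma} \label{lem:no-certificate}
The probability that a certificate exists is at most $e^{-2m}$.
\end{lemma}

\begin{proof}
Fix a split, which fixes the index sets $K$ and $P$. Condition on the functions $h_\ell$ of its $a$ core layers. This determines $T_u$, $S_u$ and $\Sigma_u$ for all $u \in K$. It therefore determines the list of \emph{candidates} $(\tau, (A_p)_{p \in P})$, the sets $B(\tau, A_p)$ of each candidate, and which candidates satisfy (C2).

Each layer partitions $\cC$, so there are at most $\prod_{u \in K} 2^{3|T_u|} = 8^{am}$ choices of $\tau$. Since $bq^t \leq k^t \leq m$, there are $2^{|K||P|} = 2^{abq^t} \leq 2^{am}$ choices of $(A_p)_{p \in P}$. In all there are at most $16^{am} \leq e^{3am}$ candidates.

For $j \in [b]$, let $H_j: \cC \to [q]^{t-1}$ list the values of the $t - 1$ functions $h_\ell$ in the $j$-th block. Under our conditioning, $H_1, \dots, H_b$ are still independent and uniformly random. The probes $p$ correspond bijectively to the pairs $(j, z) \in [b] \times [q]^{t-1}$, with $T_p = H_j^{-1}(z)$. By Lemma~\ref{lem:miss}, a fixed candidate that satisfies (C2) also satisfies (C1) with probability at most $e^{-4am}$.

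Hence the fixed split is part of a certificate with probability at most $e^{3am} \cdot e^{-4am} = e^{-am}$. There are $L! \leq e^{L^2} \leq e^m$ splits, and $a \geq 3$.
\end{proof}

\section{Inapproximability for Label Cover} \label{sec:lb}

The remaining steps are routine.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
There are $\binom{L}{t} q^t \leq k^t$ right vertices, each of degree $t$, and every left vertex has degree $\binom{L-1}{t-1} q^{t-1}$. For completeness, label every vertex by the restriction of one satisfying assignment. By Lemmas~\ref{lem:certificate}, \ref{lem:disperser} and~\ref{lem:no-certificate}, soundness fails with probability at most $2e^{-2m} \leq e^{-m}$.

For the size bound, $|T_u|$ has mean $m/q$ and variance at most $m/q$. By Chebyshev's inequality, the probability that some $|T_u|$ exceeds $2m/q$ is at most $kq/m \leq 1/L < 0.01$. Otherwise $|S_u| \leq 6m/q = 6Lm/k$ for all $u$. We can then list the alphabets and the at most $tm$ projections by brute force within the stated time.
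\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We may assume $\delta < 1$. Suppose that an algorithm tells the two cases apart in time $T(k) \cdot N^{g(k)}$, where $1 \leq g(k) = o(k)$. If it is randomized, repeat it so that its error is at most $0.1$. Take $\varepsilon$ and $\kappa$ from Gap-ETH, and $L$ from~\eqref{eq:params}. Since $L$ does not depend on $q$, we can fix a power of two $q$ so large that the constant $k = Lq$ satisfies $6L \cdot g(k)/k < \kappa$.

Given $\Phi$, use brute force if $m < k^t$. Otherwise sample $h_1, \dots, h_L$. Reject if some $|S_u|$ exceeds $6Lm/k$ or, failing that, if some $\Sigma_u$ is empty. In the remaining case, run the algorithm on $\cL$ for its allotted time and return its answer. By Theorem~\ref{thm:reduction}, this tells $\val(\Phi) = 1$ from $\val(\Phi) < 1 - \varepsilon$ with error at most $0.1 + 0.01 + e^{-m} < 1/3$. As $k$ is a constant, the running time is
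\[
O\Big( \big( 2^{6Lm/k} \cdot \poly(m) \big)^{g(k)} \Big) = O(2^{\kappa m}),
\]
which contradicts Gap-ETH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue as in~\cite{Man20}. If the left labels do not weakly agree on a right vertex, then at most one of its $t$ edges is satisfied. So $\val(\cL) \leq \wval(\cL) + 1/t$. For $t = \lceil 2/\nu \rceil$ and $\delta = \nu/2$, the bound $\wval(\cL) < \delta$ thus implies $\val(\cL) < \nu$, and Theorem~\ref{thm:weak} applies.
\end{proof}

This completes the proof of the main theorem. We add one consequence that does not assume Gap-ETH. It uses Dinur's PCP theorem~\cite{Din07}: for some $\varepsilon > 0$, a polynomial-time algorithm maps a 3-CNF formula with $s$ clauses to one with at most $s \cdot \poly(\log s)$ clauses, which has value $1$ if the input is satisfiable and value below $1 - \varepsilon$ otherwise.

\begin{corollary} \label{cor:sh}
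Suppose that, for some constants $\nu, \gamma \in (0,1)$ and $c \geq 1$, the problem $\nu$\textsc{-Gap-Label-Cover} can be solved in time $2^{O(k^c)} \cdot N^{O(k^{1-\gamma})}$. Then, for some $\gamma' > 0$, \textsc{3-SAT} with $s$ clauses has a randomized algorithm with running time $2^{O(s^{1-\gamma'})}$.
\end{corollary}

\begin{proof}
Apply Dinur's theorem to get a formula with $m \leq s \cdot \poly(\log s)$ clauses. Take $t$ and $\delta$ as in the previous proof, and put $\theta = 1/(2ct)$. Let $q$ be the largest power of two with $k = Lq \leq m^{\theta}$; if there is none, $m$ is bounded and brute force suffices. Then $k = \Theta(m^\theta)$, $k^t \leq m$ and $k^c \leq \sqrt{m}$. The procedure in the proof of Theorem~\ref{thm:weak} has $N = 2^{O(m/k)}$, so it takes time $2^{O(\sqrt{m} + m/k^{\gamma})} = 2^{O(m^{1-\theta\gamma})}$. We may take $\gamma' = \theta\gamma/2$.
\end{proof}

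The conclusion contradicts the randomized form of the Satisfiability Hypothesis, also called Weak ETH, which is consistent with the newly announced algorithms~\cite{MIT26}.

\section{Conclusion and Open Questions} \label{sec:open}

We have shown that the tight lower bound for \textsc{Label Cover} follows from a counting argument about random partitions. Two questions about this argument remain. First, the union bound ranges over $2^{\Theta(m)}$ candidates, and we do not know how to check quickly that given partitions admit no certificate.

\begin{problem}
Is there an equally short proof in which $h_1, \dots, h_L$ are chosen deterministically?
\end{problem}

Second, for fixed $\varepsilon$ we reach value below $\nu$ with $L = O(\nu^{-7})$ layers. The construction needs more than $1/\nu$ layers, because one edge at each right vertex can be satisfied whenever the alphabets are nonempty, and $L \geq t$.

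\begin{problem}
How many layers does the construction of Definition~\ref{def:reduction} need in order to have value below $\nu$?
\end{problem}

\end{document}
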